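\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\dd}{\mathrm d}
\newcommand{\Diff}{\mathrm{Diff}(\mathbb C,0)}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Topologically non-algebraic singularities]{Singularities of differential equations which are not topologically algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a continuum of topological classes of saddle-nodes of the complex plane contain no singularity of an algebraic foliation. We determine exactly which ratios of eigenvalues force a singularity to be algebraic up to an analytic, or up to a topological, change of coordinates. We also give a formula for a non-algebraizable singularity with invertible linear part.
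\end{abstract}

\maketitle

Let $A,B\in\CC\{x,y\}$ be coprime and vanish at the origin. The equation
\begin{equation}\label{eq:diff}
A(x,y)\,\dd y=B(x,y)\,\dd x
\end{equation}
defines a germ of singular foliation. Two such equations are \emph{analytically} (resp.\ \emph{topologically}) \emph{equivalent} if a germ of biholomorphism (resp.\ homeomorphism) of $(\CC^2,0)$ carries the leaves of one onto the leaves of the other. We call \eqref{eq:diff} \emph{algebraizable} (resp.\ \emph{topologically algebraizable}) if it is equivalent in that sense to a singularity of an algebraic foliation of a smooth algebraic surface.

When the linear part of $A\partial_x+B\partial_y$ is not nilpotent, let $\lambda\in\CC$ be the ratio of its eigenvalues. Saddle-nodes correspond to $\lambda=0$. An irrational real number whose convergents have denominators $q_n$ is a \emph{Brjuno number} if $\sum q_n^{-1}\log q_{n+1}<\infty$. The classical normal form theorems give the following.

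\begin{thm*}[Poincar\'e, Dulac, Brjuno \cite{Br}]
If $\lambda\notin\RR_{\le0}$, or if $\lambda$ is a negative Brjuno number, then \eqref{eq:diff} is analytically equivalent to a polynomial equation.
\end{thm*}

Genzmer and Teyssier \cite{GT} showed that at least countably many analytic classes of saddle-nodes contain no polynomial equation. Teyssier \cite[\S1.4.4]{Te} later gave a framework in which this behaviour is generic, and treated resonant saddles as well. Both works rely on the Martinet--Ramis moduli, which are analytic invariants and are available only for $\lambda\in\QQ_{\le0}$. Degenerate singularities were studied by Calsamiglia and Sad \cite{CalS} and by Ram\'irez \cite{Ra}, who gave the first explicit non-algebraizable example.

One may still hope that every equation becomes algebraic after a continuous change of coordinates. This is true for germs of analytic functions, by a theorem of Bilski, Parusi\'nski and Rond \cite{BPR}. Our main result is that it fails for differential equations.

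\begin{thm}\label{thm:main}
Let $k\ge1$ and let $\mu\in\RR\setminus\QQ$ be a non-Brjuno number. There is a continuum of saddle-nodes
\begin{equation}\label{eq:sn}
x^{k+1}\,\dd y=y\left(1+\mu x^k+x^{k+1}a(x,y)\right)\dd x,\qquad a\in\CC\{x,y\},
\end{equation}
such that no two are topologically equivalent and none is topologically algebraizable.
\end{thm}

The method also applies to irrational saddles. It yields the converse of the classical theorem, together with its topological counterpart.

\begin{thm}\label{thm:list}
Let $\lambda\in\CC$.
\begin{enumerate}
\item Every equation of ratio $\lambda$ is algebraizable if and only if $\lambda\notin\RR_{\le0}$ or $\lambda$ is a negative Brjuno number.
\item Every equation of ratio $\lambda$ is topologically algebraizable if and only if $\lambda$ is as in \textup{(1)} or $\lambda\in\QQ_{<0}$. For each other $\lambda$, the equations of ratio $\lambda$ which are not topologically algebraizable fall into a continuum of topological classes.
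\end{enumerate}
\end{thm}

The obstruction in \cite{Ra} is the transcendence degree of the Taylor coefficients. It is formal, so it cannot apply to equations with a non-zero eigenvalue, which are all formally polynomial. To our knowledge the next theorem gives the first explicit example among those. Put $E_0:=1$, $E_{i+1}:=2^{E_i}$ and
\[
q_n:=E_{n^2},\qquad p_n:=q_n\sum_{i=1}^n\frac1{q_i},\qquad \nu:=\sum_{i\ge1}\frac1{q_i}.
\]

\begin{thm}\label{thm:explicit}
The equation
\begin{equation}\label{eq:explicit}
x\,\dd y=y\Bigl(-\nu+\sum_{n\ge1}\sum_{j=1}^n\frac{E_{n^2+n+j}}{q_{n+1}}\,(x^{p_n}y^{q_n})^j\Bigr)\dd x
\end{equation}
has entire coefficients and is formally linearizable, but it is not algebraizable.
\end{thm}

The three theorems remain true if ``algebraic'' is read in the narrow sense of polynomial equations, or in the wider sense of Definition~\ref{def:noeth}, which also allows coefficients such as $e^{x}$ or $\sin(xy)$.

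The proof of Theorem~\ref{thm:main} keeps the guiding idea of \cite{GT}: algebraic equations form countably many finite-dimensional families, so they cannot realize infinitely many independent invariants. We need invariants which survive a homeomorphism. By Naishul's theorem, the multipliers of the indifferent cycles of a holonomy map are of this kind. We therefore build a germ of diffeomorphism having a sequence of small indifferent cycles whose multipliers are chosen independently of one another.

That construction is a variant of the inverse renormalization of Yoccoz \cite{Yo}, further developed by P\'erez-Marco \cite{PM}. For each non-Brjuno multiplier, Yoccoz obtained germs with small cycles, as well as many analytic classes containing no entire map. The two-ended gluing that we use is close to the one used for unfoldings of parabolic points \cite{CR}. Theorem~\ref{thm:explicit} is proved separately, by an elimination argument of the kind Strassen \cite{St} introduced in complexity theory.

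Two questions are left open. We have no formula for a non-algebraizable saddle-node, and we do not know whether \eqref{eq:explicit} is topologically algebraizable.

\section{Indifferent cycles in analytic families}

We write $\DD_r:=\{|z|<r\}$ and $\DD:=\DD_1$. The group of germs of biholomorphisms of $(\CC,0)$ is denoted by $\Diff$.

\subsection{The indifferent spectrum}

Let $g$ be holomorphic on a disc $\Delta$. A \emph{cycle of length $q$} is a sequence $z,g(z),\dots,g^{q-1}(z)$ of points of $\Delta$ with $g^q(z)=z$. We do not ask $q$ to be minimal. The \emph{multiplier} of the cycle is $(g^q)'(z)$.

\begin{defn}
The \emph{indifferent spectrum} $\Sigma(g)$ is the set of $\rho\ne1$ of modulus $1$ such that $\rho$ or $\bar\rho$ is the multiplier of a cycle of $g$.
\end{defn}

This set is at most countable, because a fixed point of $g^q$ with multiplier different from $1$ is isolated.

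\begin{lem}\label{lem:inv}
Let $f$ and $g$ be holomorphic on discs centred at $0$, and suppose that their germs are topologically conjugate elements of $\Diff$. Then $\Sigma(f|_{\DD_r})\subset\Sigma(g)$ for small $r>0$.
\end{lem}

\begin{proof}
For small $r$, the conjugacy sends each cycle of $f|_{\DD_r}$ to a cycle of $g$, and it conjugates the germs of $f^q$ and $g^q$ at corresponding points. Being attracting or repelling is a topological property, so an indifferent cycle is sent to an indifferent cycle. Naishul's theorem \cite{Na} states that two indifferent holomorphic germs conjugate by an orientation-preserving homeomorphism have the same multiplier. If the orientation is reversed, composing with $z\mapsto\bar z$ shows that the multipliers are complex conjugate.
\end{proof}

\subsection{Spectra in a family}

\begin{defn}
A \emph{family} with $d$ parameters is a holomorphic function $H:\Omega\times\Delta\to\CC$, where $\Omega\subset\CC^d$ is open and $\Delta$ is a disc centred at $0$. An element of $\Diff$ \emph{belongs} to $H$ if it is the germ of $H_t:=H(t,\cdot)$ for some $t\in\Omega$.
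\end{defn}

\begin{lem}\label{lem:thin}
If $H$ has $d$ parameters and $N>2d$, then $\bigcup_{t\in\Omega}\Sigma(H_t)^N$ has measure zero in the torus $(\partial\DD)^N$.
\end{lem}

\begin{proof}
Fix lengths $l_1,\dots,l_N$. Consider the points $(t,z_1,\dots,z_N)$ such that each $z_j$ starts a cycle of $H_t$ of length $l_j$ and multiplier different from $1$. By the implicit function theorem they form a complex manifold of dimension $d$. The $N$ multipliers define a holomorphic map on this manifold, and its image has Hausdorff dimension at most $2d$. Up to conjugating some coordinates, our set is covered by countably many such images.
\end{proof}

\section{Germs which avoid countably many families}

This section is devoted to the one-dimensional statement behind Theorems~\ref{thm:main} and~\ref{thm:list}.

\begin{thm}\label{thm:germs}
Let $\mathcal H$ be a countable set of families and let $\alpha\in\RR\setminus\QQ$ be a non-Brjuno number. There are a set $I\subset\RR/\ZZ$ of full measure and germs $f_s\in\Diff$, $s\in I$, with $f_s'(0)=e^{2\pi i\alpha}$, such that:
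\begin{enumerate}
\item no $f_s$ is topologically conjugate to a germ belonging to a family of $\mathcal H$;
\item each element of $\Diff$ is topologically conjugate to $f_s$ for at most countably many $s$.
\end{enumerate}
\end{thm}

\subsection{Preliminaries: a gluing lemma}

For $\beta\in\RR$, let $\mathcal U(\beta)$ be the set of univalent maps $g:\DD\to\CC$ with $g(0)=0$ and $g'(0)=e^{2\pi i\beta}$. It is compact for locally uniform convergence. The \emph{depth} of $z\neq0$ is $\frac1{2\pi}\log\frac1{|z|}$. The depth of a cycle in $\DD\setminus\{0\}$ is the least depth of its points. We set
\[
c:=\frac1{4\pi},\qquad\varepsilon:=\frac1{100}.
\]
The modulus of $\{1<|z|<r\}$ is normalized to be $\frac1{2\pi}\log r$. The facts about quasiconformal maps used below can be found in \cite{Ah,LV}.

\begin{lem}\label{lem:glue}
There is a universal constant $C>0$ with the following property. For all $T>1$, $g\in\mathcal U(T)$ and $\theta\in[0,1]$, there exists $f\in\mathcal U(1/T)$ such that:
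\begin{enumerate}
\item whenever $g$ has a cycle in $\DD\setminus\{0\}$ of length $q$, multiplier $\rho$ and depth at least $y\ge CT$, the map $f$ has a cycle in $\DD\setminus\{0\}$ of length at most $2Tq$, multiplier $1/\rho$ and depth at least $y/T+c\log T-C$;
\item if $c\log T>C$, then $f$ has a fixed point in $\DD\setminus\{0\}$ of multiplier $\exp\frac{-2\pi i}{T+\varepsilon\theta}$ and depth at least $c\log T-C$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: construction of a sphere.} For $\im w>0$ put
\[
\varphi(w):=\frac1{2\pi i}\log\frac{g(z)}{g'(0)z},\qquad z=e^{2\pi iw},
\]
where the logarithm vanishes at $z=0$. By compactness of normalized univalent maps there is a universal $b\ge2$ such that
\[
|\varphi(w)|,\ |\varphi'(w)|\le\varepsilon e^{-2\pi(\im w-b+1)}\qquad\text{for }\im w\ge b-1.
\]
Fix a smooth $\eta:\RR\to[0,1]$ with $|\eta'|\le2$, equal to $0$ near $(-\infty,b-1]$ and to $1$ on $[b,\infty)$. For $w\in\CC$ define
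\[
\tilde\varphi(w):=\eta(\im w)\varphi(w)+\bigl(1-\eta(\im w)\bigr)\varepsilon\theta,\qquad G(w):=w+T+\tilde\varphi(w).
\]
We have $|\tilde\varphi|\le\varepsilon$ and $\|D\tilde\varphi\|\le5\varepsilon$. Hence $G$ is an orientation-preserving diffeomorphism of $\CC$ commuting with $w\mapsto w+1$. It is a lift of $g$ on $\{\im w\ge b\}$, and it is the translation by $T+\varepsilon\theta$ on $\{\im w\le b-1\}$.

Let $F$ be the region between $i\RR$ (included) and $G(i\RR)$ (excluded). Since $G$ increases real parts by at least $T-\varepsilon$, every orbit of $G$ meets $F$ exactly once. For $\zeta=u+iv$ with $0\le u\le T$ put
\[
L(\zeta):=\zeta+\frac uT\,\tilde\varphi(iv).
\]
Then $L(iv)=iv$, $L(T+iv)=G(iv)$ and $\|DL-\mathrm{Id}\|\le6\varepsilon$. So $L$ is a bi-Lipschitz map of the strip onto $\overline F$. The bounds on $\varphi$ show that its dilatation $K$ satisfies
\begin{equation}\label{eq:K}
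K\le2\ \text{ everywhere},\qquad 1/K\ge1-e^{b-v}\ \text{ for }v\ge b.
\end{equation}

Give the cylinder $\CC/T\ZZ$, with coordinate $\zeta$, the complex structure pulled back by $L$. By the measurable Riemann mapping theorem, adding its two ends gives a Riemann sphere $\mathcal S$. Define $P:\CC\to\mathcal S$ by
\[
P(L(\zeta))=\zeta\bmod T,\qquad P\circ G=P.
\]
This is a covering of the cylinder, whose fibres are the orbits of $G$. The formula
\[
f(P(w)):=P(w+1)
\]
therefore defines a homeomorphism of the cylinder. It changes $v$ by a bounded amount, so it extends to $\mathcal S$ and fixes both ends.

\emph{Step 2: where $f$ is holomorphic.} Call $w$ \emph{good} if $P$ is holomorphic near $w$. Interior points of $F$ are good. If $|\im w|>b$ then $G$ is holomorphic near $w$, so $w$ is good if and only if $G(w)$ is. The points $iv$ with $|v|>b$ are good too, since near them $P$ is continuous and is holomorphic on both sides of $i\RR$. Consequently, a point is good whenever the piece of its $G$-orbit joining it to $F$ stays in $\{|\im w|>b\}$.

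Let $w=L(u+iv)$ with $0\le u<T$. The map $f$ is holomorphic near $P(w)$ if $w$ and $w+1$ are good. This holds when $2<u<T-2$, for then both points are interior to $F$. It also holds when $|v|>b+1$, because $G^{-j}(w+1)\in F$ for some $j\in\{0,1,2\}$ and $G$ changes imaginary parts by at most $\varepsilon$.

Put $R:=b+3$ and let $Q\subset\mathcal S$ be the image of the disc $\{|\zeta|\le R\}$. It is compact and connected, and contains $P(0)$ and $P(1)$. We have shown that $f$ is holomorphic on $\mathcal S\setminus Q$, the ends being removable singularities. Choose a conformal coordinate $z$ on $\mathcal S$ such that
\[
z=0\text{ at the upper end},\qquad z=\infty\text{ at }P(1),\qquad\min_Q|z|=1.
\]
The unit disc misses $Q$, which contains $f^{-1}(\infty)=P(0)$. So $f$ is a univalent map $\DD\to\CC$ fixing $0$.

\emph{Step 3: the multipliers at the ends.} Near the upper end, $z$ is a quasiconformal function of $\xi:=e^{2\pi i\zeta/T}$, with Beltrami coefficient $O(|\xi|^T)$. By the Teichm\"uller--Wittich--Belinskii theorem, $z/\xi$ has a finite non-zero limit at $\xi=0$. Moreover $P(w)=w+o(1)$ modulo $T$ when $\im w\to+\infty$ with $\re w$ bounded. Hence $f'(0)=e^{2\pi i/T}$, and $f\in\mathcal U(1/T)$.

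At the lower end, $\exp\frac{-2\pi iw}{T+\varepsilon\theta}$ is a holomorphic coordinate. In it, $f$ is the multiplication by $\exp\frac{-2\pi i}{T+\varepsilon\theta}$.

\emph{Step 4: depths.} Suppose that an annulus of modulus at least $M>1$ separates $Q$ from $\{0,z\}$. The set $Q$ contains $\infty$ and a point of modulus $1$, so Teichm\"uller's modulus theorem gives $e^{2\pi M}\le16(1+1/|z|)$. It follows that
\begin{equation}\label{eq:depth}
z\text{ has depth at least }M-1.
\end{equation}
We take $C:=R+3+c\log(2R)$.

If $T>2R$, the annulus $A_1:=\{R<|\zeta|<T/2\}$ is embedded in the cylinder and separates $Q$ from both ends. By \eqref{eq:K} its modulus is at least $c\log\frac T{2R}\ge c\log T-C+1$. Together with \eqref{eq:depth} and Step 3 this proves (2), the fixed point being the lower end.

Now take a cycle of $g$ as in (1), and let $e^{2\pi iw}$ be one of its points. Then $G^q(w)=w+p$ for an integer $p$ with $|p-qT|\le q\varepsilon$, so that $1\le p\le2Tq$. For each $j\in\ZZ$ the whole $G$-orbit of $w+j$ lies in $\{\im\ge y\}$. Hence $w+j$ is good, and $f^j(P(w))=P(w+j)$ lies in $\{v\ge y-1\}$. For $w'$ near $w$ we have
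\[
f^p(P(w'))=P\bigl(G^{-q}(w'+p)\bigr).
\]
Thus $P(w)$ is fixed by $f^p$, with multiplier $1/(G^q)'(w)=1/\rho$.

The annulus $A_2:=\{RT<v<y-1\}$ separates $Q$ from $0$ and from this cycle. By \eqref{eq:K} and the length--area inequality, its modulus is at least
\[
\frac1T\int_{RT}^{y-1}\bigl(1-e^{b-v}\bigr)\dd v\ \ge\ \frac yT-R-2.
\]
If $T>2R$, then $A_1$ and $A_2$ are disjoint essential subannuli of the annulus lying between $Q$ and $\{v\ge y-1\}$. By Gr\"otzsch's inequality the latter has modulus at least
\[
\frac yT-R-2+c\log\frac T{2R}=\frac yT+c\log T-C+1>1.
\]
If $T\le2R$, then $A_2$ alone satisfies this bound. In both cases \eqref{eq:depth} shows that the cycle lies in $\DD$ and has the depth required in (1).
\end{proof}

\subsection{Prescribing infinitely many multipliers}

\begin{prop}\label{prop:cycles}
Let $\alpha\in\RR\setminus\QQ$ be a non-Brjuno number. There are real numbers $\tau_k>1$, $k\ge1$, with the following property. Put
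\[
\rho_k(\theta):=\exp\frac{2\pi i}{\tau_k+\varepsilon\theta}.
\]
For every sequence $(\theta_k)_{k\ge1}$ in $[0,1)$ there exists $f\in\mathcal U(\alpha)$ such that $\rho_k(\theta_k)\in\Sigma(f|_{\DD_r})$ whenever $e^{-2\pi k}<r\le1$.
\end{prop}

\begin{proof}
Let $\alpha_0$ be the fractional part of $\alpha$. Put $T_n:=1/\alpha_n$, and let $\alpha_{n+1}$ be the fractional part of $T_n$, so that $\mathcal U(T_n)=\mathcal U(\alpha_{n+1})$. Put $\beta_n:=\alpha_0\cdots\alpha_{n-1}$. Since $\alpha_n\alpha_{n+1}\le\frac12$, the series $\sum\beta_n$ converges. The failure of the Brjuno condition is equivalent to $\sum\beta_n\log T_n=\infty$ (see \cite{Yo,MMY}).

Fix $k\geq1$ and define positive numbers $y_n=y_n^{(k)}$ by
\[
y_0:=k,\qquad y_{n+1}:=T_n\bigl(\max(y_n-c\log T_n,0)+C\bigr).
\]
They satisfy
\begin{equation}\label{eq:yn}
y_{n+1}\ge CT_n,\qquad y_{n+1}/T_n+c\log T_n-C\ge y_n.
\end{equation}
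We claim that $c\log T_n-C\ge y_n$ for infinitely many $n$. Otherwise, for all large $n$ we would have $\alpha_ny_{n+1}\le y_n-c\log T_n+2C$, that is,
\[
c\beta_n\log T_n\le\beta_ny_n-\beta_{n+1}y_{n+1}+2C\beta_n.
\]
Summing would give $\sum\beta_n\log T_n<\infty$, which proves the claim. We can thus choose $n_1<n_2<\cdots$ such that $c\log T_{n_k}-C\ge y^{(k)}_{n_k}$. We set $\tau_k:=T_{n_k}$.

Given $N$, let $g_N$ be the rotation $z\mapsto e^{2\pi i\alpha_N}z$. For $n=N-1,\dots,0$, let $g_n\in\mathcal U(\alpha_n)$ be obtained from $g_{n+1}$ by Lemma~\ref{lem:glue} with $T=T_n$. We use $\theta=\theta_k$ if $n=n_k$, and $\theta=0$ otherwise. Call $f_N$ the resulting map $g_0$.

Suppose $n_k<N$. By part (2) of the lemma, $g_{n_k}$ has a fixed point of multiplier $\rho_k(\theta_k)^{-1}$ and depth at least $y^{(k)}_{n_k}$. By \eqref{eq:yn}, part (1) carries this cycle down through all the levels $n<n_k$. So $f_N$ has a cycle of length at most $\prod_{n<n_k}2T_n$, of multiplier $\rho_k(\theta_k)^{\pm1}$, contained in $\{|z|\le e^{-2\pi k}\}$.

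These bounds do not depend on $N$. By a diagonal extraction we may assume that $f_N$ converges to some $f\in\mathcal U(\alpha)$ and that, for each $k$, the $k$-th cycle has eventually constant length and converges. Its limit is a cycle of $f$ in $\{|z|\le e^{-2\pi k}\}$ with multiplier $\rho_k(\theta_k)^{\pm1}$.
\end{proof}

\subsection{Choice of the multipliers: proof of Theorem~\ref{thm:germs}}

Identify $[0,1)$ with $\RR/\ZZ$, and give the group of sequences $\Theta=(\theta_k)_{k\ge1}$ its Haar measure. For each $\Theta$ choose a map $f_\Theta$ as in Proposition~\ref{prop:cycles}.

Let $H\in\mathcal H$ have $d$ parameters, and let $k\ge1$. Consider the sequences $\Theta$ for which some $\Sigma(H_t)$ contains the $2d+1$ numbers $\rho_j(\theta_j)$, $k\le j\le k+2d$. Each $\rho_j$ is a diffeomorphism of $[0,1)$ onto an arc of the circle, so these sequences form a null set by Lemma~\ref{lem:thin}. Let $Z$ be a Borel null set containing all these sets, as $H$ and $k$ vary.

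If $f_\Theta$ is topologically conjugate to the germ of a map $g$, then Lemma~\ref{lem:inv} gives
\begin{equation}\label{eq:tail}
\rho_k(\theta_k)\in\Sigma(g)\quad\text{for all large }k.
\end{equation}
In particular, if $\Theta\notin Z$ then $f_\Theta$ is not topologically conjugate to any germ belonging to a family of $\mathcal H$.

By translation invariance and Fubini's theorem, there is a $\Theta$ such that $\Theta+s:=(\theta_k+s)_k$ lies outside $Z$ for all $s$ in a set $I\subset\RR/\ZZ$ of full measure. The germs $f_s:=f_{\Theta+s}$ satisfy (1). They satisfy (2) because of \eqref{eq:tail}: the set $\Sigma(g)$ is countable, and each map $s\mapsto\rho_k(\theta_k+s)$ is injective. \qed

\section{Analyticity of the holonomy and proof of the main theorems}

We work with a class of equations which contains all algebraic ones and is easy to parametrize. Its coefficients are the Noetherian functions of Khovanskii and Tougeron.

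\begin{defn}\label{def:noeth}
Equation \eqref{eq:diff} is \emph{Noetherian} if $A$ and $B$ lie in a finitely generated subalgebra of $\CC\{x,y\}$ which is stable under $\partial_x$ and $\partial_y$.
\end{defn}

Every singularity of an algebraic foliation of a smooth algebraic surface is given by such an equation. Indeed, the point has an affine neighbourhood with \'etale coordinates $x,y$ on which the foliation is generated by a regular vector field. The ring of regular functions of this neighbourhood is the required algebra.

To pass from germs of maps to equations we use two realization theorems.

\begin{thm*}[Martinet--Ramis \cite{MR1,MR2}, P\'erez-Marco--Yoccoz \cite{PMY}]
Let $f\in\Diff$.
\begin{enumerate}
\item If $f'(0)=e^{2\pi i\mu}$ and $k\ge1$, then $f$ is analytically conjugate to the holonomy of $\{y=0\}$ for some equation \eqref{eq:sn}.
\item If $f'(0)=e^{2\pi i\lambda}$ with $\lambda<0$, then $f$ is analytically conjugate to the holonomy of $\{y=0\}$ for some equation $x\,\dd y=y(\lambda+a(x,y))\,\dd x$ with $a(0,0)=0$.
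\end{enumerate}
\end{thm*}

Statement (1) is the realization of the Martinet--Ramis moduli with trivial translation part. For these the central manifold converges, and its holonomy is the composition of the remaining $k$ transition maps. See also \cite{Lo} for (1) with $k=1$, and \cite{RR} for (2).

The last ingredient plays the role that the analyticity of the Martinet--Ramis map plays in \cite{GT}.

\begin{prop}\label{prop:hol}
There is a countable set $\mathcal H_0$ of families with the following property. For every Noetherian equation and every loop in a leaf, close enough to the origin, the holonomy of the loop belongs to a family of $\mathcal H_0$ in a suitable transverse coordinate.
\end{prop}

We prove it in Section~\ref{sub:hol}, after deducing the main theorems.

\subsection{Saddle-nodes: proof of Theorem~\ref{thm:main}}\label{sub:main}

Apply Theorem~\ref{thm:germs} to $\mathcal H_0$ and $\alpha=\mu$. For $s\in I$ let $\mathcal F_s$ be an equation \eqref{eq:sn} whose holonomy along $\{y=0\}$ is conjugate to $f_s$.

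A topological equivalence sends plaques to plaques, and so induces homeomorphisms between local transversals. It therefore conjugates, topologically, the holonomy of a loop in a leaf to the holonomy of the image loop. Apply this to a small loop around the origin in $\{y=0\}$. If $\mathcal F_s$ were topologically equivalent to a Noetherian equation, then $f_s$ would be topologically conjugate to a germ belonging to a family of $\mathcal H_0$. This contradicts Theorem~\ref{thm:germs}(1).

Suppose now that $\mathcal F_s$ is topologically equivalent to $\mathcal F_{s'}$. The punctured axis $\{y=0\}$ is sent to a leaf which is closed in a punctured neighbourhood of the origin. By the Remmert--Stein theorem this leaf is a separatrix, hence one of the two axes. So $f_s$ is topologically conjugate to an iterate of one of the two separatrix holonomies of $\mathcal F_{s'}$. For a given $s'$, Theorem~\ref{thm:germs}(2) leaves only countably many possibilities for $s$. As $I$ has the cardinality of the continuum, so does the set of topological classes of the $\mathcal F_s$. \qed

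\subsection{The other ratios: proof of Theorem~\ref{thm:list}}

The conditions in (1) are sufficient by the theorem of Poincar\'e, Dulac and Brjuno. For (2) we use in addition the theorem of Camacho and Sad \cite{CS}: an equation with $\lambda\in\QQ_{<0}$ is topologically equivalent to its linear part or to a polynomial resonant normal form.

We turn to necessity. The case $\lambda=0$ is Theorem~\ref{thm:main}. If $\lambda$ is a negative non-Brjuno irrational, the argument of Section~\ref{sub:main} applies without change, with $\alpha=\lambda$ and the second realization theorem.

It remains to find a non-algebraizable equation of ratio $\lambda=-p/q$, where $p,q$ are coprime positive integers. This is the case treated in \cite{Te} for polynomial equations. We run the argument of \cite{GT,Te} in the Noetherian setting.

Let $\mathcal R$ be the set of $h\in\Diff$ such that $h'(0)=e^{2\pi i\lambda}$ and $h^q(z)-z$ has order exactly $q+1$. We use the following facts from the analytic classification of resonant germs \cite{MR2}. The orbit space of $h\in\mathcal R$ consists of two spheres, glued by a germ at $0$ and a germ at $\infty$. The germ $\psi_h\in\Diff$ at $0$ is an analytic invariant of $h$, up to the rescalings $\psi(z)\mapsto c_1\psi(c_2z)$. Every rescaling class occurs. When $h$ varies in a family contained in $\mathcal R$, the germs $\psi_h$ can be chosen, locally in the parameter, so as to form a family.

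For $H\in\mathcal H_0$, the set of $t$ with $H_t\in\mathcal R$ is a locally closed analytic set, hence a countable union of holomorphic images of polydiscs. Adding $c_1,c_2$ as parameters, we get countably many families which contain all rescalings of all these $\psi_{H_t}$. By Theorem~\ref{thm:germs}, some $\psi\in\Diff$ belongs to none of them. Take $h\in\mathcal R$ with invariant $\psi$, and a saddle of ratio $\lambda$ with holonomy $h$. By Proposition~\ref{prop:hol}, this saddle is not analytically equivalent to a Noetherian equation. \qed

\subsection{Holonomy of Noetherian equations: proof of Proposition~\ref{prop:hol}}\label{sub:hol}

Fix integers $N\ge2$ and $D,l\ge1$. Let $\mathcal E$ be the finite-dimensional vector space of all
\[
t=(X,Y,a,t_1,\dots,t_l),
\]
where $X,Y$ are polynomial vector fields of degree at most $D$ on $\CC^N$, $a\in\CC^N$ and $t_j\in\CC$. Write $\exp(X)$ for the time-one map of the real flow of $X$, and $\pi:\CC^N\to\CC^2$ for the first two coordinates. The map
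\[
\Phi(t,z,s,w):=\pi\bigl(\exp(sX)\exp(t_lX)\cdots\exp(t_1X)\exp(zY)a\bigr)-\pi\bigl(\exp(wY)a\bigr)
\]
is holomorphic on an open subset of $\mathcal E\times\CC^3$.

Call $t$ \emph{admissible} if $\Phi$ is defined and vanishes at $(t,0,0,0)$, and $\partial\Phi/\partial(s,w)$ is invertible there. The implicit function theorem then gives neighbourhoods $\Omega\times\Delta$ of $(t,0)$ and $V$ of $0\in\CC^2$ such that, for each point of $\Omega\times\Delta$, the equation $\Phi=0$ has a unique solution $(s,w)\in V$. The component $w$ of this solution is a family. Countably many of the sets $\Omega$ cover all admissible points. Let $\mathcal H_0$ consist of the corresponding families, for all $N,D,l$.

Now take a Noetherian equation. We may assume that its algebra has generators $u=(u_1,\dots,u_N)$ with $u_1=x$ and $u_2=y$. They are holomorphic on a polydisc $\mathcal P$, and $\pi\circ u=\mathrm{id}$. By hypothesis, the embedding $u$ sends each of $\partial_x$, $\partial_y$ and $A\partial_x+B\partial_y$ to the restriction of a polynomial vector field of $\CC^N$. Call $X$ the last of these.

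Let $\gamma\subset\mathcal P$ be a loop in a leaf, based at $m$. One of $\partial_x,\partial_y$ is transverse to the leaf at $m$. Call $Y$ the corresponding polynomial field, and put $a:=u(m)$. Inside its leaf, $\gamma$ is homotopic to a concatenation of paths which are straight segments for the complex time of $A\partial_x+B\partial_y$. Let $t_1,\dots,t_l$ be their time increments.

The resulting $t$ is admissible, because the path is closed and the two fields are transverse at $m$. In the transverse coordinate $z\mapsto\pi(\exp(zY)a)$, the holonomy of $\gamma$ is precisely the solution $z\mapsto w$ of $\Phi=0$. Hence it belongs to a family of $\mathcal H_0$. \qed

\section{An explicit non-algebraizable saddle}

We attach to \eqref{eq:explicit} a divergent series whose growth is an analytic invariant. Within a short range of degrees, its coefficients take arbitrarily many widely separated sizes. This cannot happen for numbers computed from finitely many constants.

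\subsection{Numbers computed in few operations}

An \emph{operation} is a sum, a difference, a product or a quotient of two numbers already obtained.

\begin{lem}\label{lem:scales}
Let $\gamma\in\CC^d$, let $L$ be large enough in terms of $d$, and put $M:=2^{2^{L^2}}$. There are no numbers $\xi_1,\dots,\xi_{d+1}$, each obtained from $\gamma_1,\dots,\gamma_d$ by at most $L$ operations, such that
\[
|\xi_1|>M\qquad\text{and}\qquad|\xi_{j+1}|\ge|\xi_j|^M\quad(1\le j\le d).
\]
\end{lem}

\begin{proof}
The \emph{norm} of a polynomial will be the sum of the moduli of its coefficients. Put $D:=2^L$. For fractions, one operation at most doubles the degrees of numerators and denominators, and turns a bound $B$ on their norms into $2B^2$. Hence $\xi_j=P_j(\gamma)/Q_j(\gamma)$, where $Q_j(\gamma)\ne0$ and $P_j,Q_j$ are integer polynomials of degree at most $D$ and norm at most $2^D$.

Let $K:=2((d+2)D)^d$. We look for integers $a_J$, indexed by $J\in\{0,\dots,K-1\}^{d+1}$, such that
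\[
\sum_Ja_J\prod_jP_j^{J_j}Q_j^{K-J_j}=0
\]
as a polynomial. This is a linear system with $K^{d+1}$ unknowns and at most $((d+2)DK)^d=\frac12K^{d+1}$ equations. Its coefficients are integers bounded by $2^{(d+1)DK}$. By Siegel's lemma it has a non-zero solution with $|a_J|\le K^{d+1}2^{(d+1)DK}$. For large $L$ we obtain
\[
\sum_Ja_J\xi^J=0,\qquad\sum_J|a_J|\le M,\qquad K\le M.
\]

Order the indices lexicographically, starting from the last coordinate, and let $J$ be the greatest one with $a_J\ne0$. Let $J'<J$, and let $j$ be the last coordinate where they differ. The assumed inequalities give
\[
|\xi^J/\xi^{J'}|\ge|\xi_j|\prod_{i<j}|\xi_i|^{1-K}\ge|\xi_j|\prod_{i<j}\frac{|\xi_i|}{|\xi_{i+1}|}=|\xi_1|>M.
\]
So the term $a_J\xi^J$ is larger than all the others together, a contradiction.
\end{proof}

\subsection{The formal integrating factor}

The $p_n$ are integers with $0<p_n<q_n$, and
\begin{equation}\label{eq:delta}
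\frac{q_n}{q_{n+1}}<\delta_n:=\nu q_n-p_n<\frac{2q_n}{q_{n+1}}.
\end{equation}
In particular $\nu$ is irrational, so \eqref{eq:explicit} is formally linearizable. Call $S$ the double series in \eqref{eq:explicit}. Its terms of index $n$ have degree at most $2nq_n$ and coefficient at most $(\log_2q_{n+1})/q_{n+1}$, so $S$ is entire.

Let $Y=A\partial_x+B\partial_y$ have linear part $x\partial_x-\nu y\partial_y$, and put $\omega_Y:=A\,\dd y-B\,\dd x$. For a non-zero formal series $V=\sum V_{a,b}x^ay^b$, the form $\omega_Y/V$ is closed exactly when
\begin{equation}\label{eq:V}
Y\cdot V=(\operatorname{div}Y)\,V.
\end{equation}
This equation expresses $\bigl(a-1-\nu(b-1)\bigr)V_{a,b}$ linearly in terms of the coefficients of $V$ of lower degree. The factor vanishes only for $(a,b)=(1,1)$. Hence the formal solutions of \eqref{eq:V} are the multiples of a single series $V_Y=xy+\cdots$.

\begin{lem}\label{lem:cost}
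If $Y$ is Noetherian, there is a finite list of complex numbers from which, for every $m\geq1$, the $m$-jet of $V_Y$ is obtained by $O(m^5)$ operations.
\end{lem}

\begin{proof}
Let $u=(u_i)$ be generators of the algebra. The list consists of $1$, $\nu$, the values $u_i(0)$, and the coefficients of the polynomials expressing $\partial_xu_i$, $\partial_yu_i$, $A$ and $B$ in terms of $u$. A product of two $m$-jets costs $O(m^4)$ operations. The $(m-1)$-jet of $u$ gives that of its derivatives, hence the $m$-jet of $u$, in $O(m^4)$ operations. So the $(m+1)$-jet of $Y$ costs $O(m^5)$ operations. Solving \eqref{eq:V} degree by degree costs $O(m^5)$ more.
\end{proof}

For a formal series $F$, let $\|F\|_i$ be the sum of the moduli of its coefficients of degree at most $i$. This seminorm is submultiplicative, and the geometric series gives
\begin{equation}\label{eq:inverse}
\|1/F\|_i\le\|F\|_i^{\,i}\qquad\text{if }F(0)=1.
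\end{equation}

Let $X:=x\partial_x+y(S-\nu)\partial_y$ be the vector field of \eqref{eq:explicit}. For a given $n$ and $1\le j\le n$ we write
\[
m:=2nq_n,\qquad m_j:=j(p_n+q_n)\le m,\qquad e_j:=E_{n^2+n+j}.
\]

\begin{lem}\label{lem:growth}
We have $V_X=xy/W$, where $W(0)=1$ and, for all $1\le j\le n$,
\[
e_j/2\le\|W\|_{m_j}\le(1+m^2e_j)^m.
\]
\end{lem}

\begin{proof}
The form $W\omega_X/(xy)=W\bigl(\frac{\dd y}y+(\nu-S)\frac{\dd x}x\bigr)$ is closed if and only if
\begin{equation}\label{eq:W}
\ell(a,b)\,W_{a,b}=b\sum_{a',b'}S_{a',b'}W_{a-a',b-b'},\qquad\ell(a,b):=\nu b-a.
\end{equation}
This recursion has a unique solution with $W_{0,0}=1$, and then $V_X=xy/W$. By induction, $W$ is supported on the monoid generated by the $(p_i,q_i)$. The linear form $\ell$ is positive on these generators by \eqref{eq:delta}. So all the $W_{a,b}$ are non-negative. Keeping a single term of \eqref{eq:W} gives
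\[
W_{jp_n,jq_n}\ge\frac{jq_n}{j\delta_n}\cdot\frac{e_j}{q_{n+1}}\ge\frac{e_j}2.
\]

In each non-zero term of \eqref{eq:W} we have $\ell(a,b)\ge\ell(a',b')$. The monomials of $S$ of degree at most $m_j$ are those whose pair of indices is at most $(n,j)$ in lexicographic order. They have distinct degrees, so there are at most $m$ of them. By \eqref{eq:delta}, each satisfies $S_{a',b'}/\ell(a',b')\le e_j$. Hence $\|W\|_i\le1+m^2e_j\|W\|_{i-1}$ for $1\le i\le m_j$, which gives the upper bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit}}

Suppose that \eqref{eq:explicit} is analytically equivalent to a Noetherian equation, with vector field $Y$. A linear change of coordinates and a multiplication by a constant keep $Y$ Noetherian. We may thus assume that its linear part is $x\partial_x-\nu y\partial_y$.

There are a germ of biholomorphism $\Psi$ and a convergent unit $U$ with $\Psi^*\omega_Y=U\omega_X$. The uniqueness in \eqref{eq:V} shows that $V_Y\circ\Psi$ is a non-zero constant multiple of $U\,xy/W$. Composition with $\Psi^{\pm1}$ and multiplication by $U^{\pm1}$ multiply $\|\cdot\|_i$ by a factor at most exponential in $i$. Using Lemma~\ref{lem:growth}, and \eqref{eq:inverse} for both $W$ and $1/W$, we find a constant $\kappa\geq1$, independent of $n$ and $j$, such that
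\[
\kappa^{-m}(e_j/2)^{1/m}\le\|V_Y\|_{m_j+2}\le\kappa^m(1+m^2e_j)^{m^2}.
\]

Let $\xi_j$ be a coefficient of greatest modulus in the $(m_j+2)$-jet of $V_Y$. This jet has at most $(m+3)^2$ coefficients. Moreover $\log_2e_j\ge E_{n^2+n}$, which exceeds any fixed power of $m$ when $n$ is large. So for large $n$ and $1\le j\le n$,
\begin{equation}\label{eq:xi}
\frac{\log_2e_j}{2m}\le\log_2|\xi_j|\le2m^2\log_2e_j.
\end{equation}

Let $d$ be the length of the list in Lemma~\ref{lem:cost}, and take $n>d$ large. Each $\xi_j$ is obtained from the list by at most $L:=m^6$ operations. We have $L^2\le2^{q_n}=E_{n^2+1}$, so $M=2^{2^{L^2}}\le E_{n^2+3}$. Since $e_j\ge E_{n^2+n+1}$, for large $n$ we have
\[
\log_2e_1>2m\log_2M,\qquad e_j\ge4m^3M\log_2e_j.
\]
As $\log_2e_{j+1}=e_j$, it follows from \eqref{eq:xi} that $|\xi_1|>M$ and $|\xi_{j+1}|\ge|\xi_j|^M$ for $1\le j\le d$. This contradicts Lemma~\ref{lem:scales}. \qed

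\end{document}
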